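# Screening Sobolev maps with round spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal N$ be a compact manifold, let $s>0$ and $p\ge1$ satisfy $1\le sp<m$, and let $\ell=\lfloor sp\rfloor$. Given $u\in W^{s,p}(\mathbb B^m;\mathcal N)$, consider the round $\ell$-spheres of radius $r$, parallel to the axes, on which $u$ is not null-homotopic. We prove that $u$ is a strong limit of smooth maps if and only if their centres form a set of measure $o(r^{\ell+1})$. The rate is optimal, and no topological assumption is made on $\mathcal N$. For an arbitrary map, the coefficient of $r^{\ell+1}$ gives exactly the least size of the axis-parallel singular sets needed to approximate it. This strengthens the approximation theorem of Bousquet, Ponce and Van Schaftingen and answers their question on Euclidean disks. We also obtain their theorem on manifolds for every real order $s$.

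## 1. Introduction

Let $\mathcal N\subset\mathbb R^\nu$ be a compact smooth manifold without boundary. For $s>0$ and $1\le p<\infty$, the set $W^{s,p}(\mathbb B^m;\mathcal N)$ consists of the maps in $W^{s,p}(\mathbb B^m;\mathbb R^\nu)$ with values in $\mathcal N$. We write $H^{s,p}(\mathbb B^m;\mathcal N)$ for the strong closure of $C^\infty(\overline{\mathbb B}{}^m;\mathcal N)$. Throughout the paper,
$$1\le sp<m,\qquad \ell=\lfloor sp\rfloor,\qquad n=\ell+1 .$$
The two sets coincide exactly when $\pi_\ell(\mathcal N)$ is trivial. This is due to Bethuel [3] for $s=1$, to Bousquet, Ponce and Van Schaftingen [6] for integer $s$, to Brezis and Mironescu [9] for $s<1$, and to Detaille [14] in general. For other targets, one must examine maps one at a time.

**Problem 1.** Which tests on a given map decide whether it belongs to $H^{s,p}(\mathbb B^m;\mathcal N)$?

Under assumptions on $\mathcal N$, there are answers in terms of differential forms [2, 4, 15] or of chains [12, 22]. The most recent one, by Canevari and Orlandi [13], concerns $s=1$, $p=m-1$, and targets whose fundamental group acts trivially on $\pi_p(\mathcal N)$. For point singularities, a qualitative criterion by restrictions to spheres is stated in the introduction of [18].

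For arbitrary targets and integer $s$, Problem 1 was solved by Bousquet, Ponce and Van Schaftingen [7]. They call a map $u$ on a domain $\mathcal V$ *$(\ell,e)$-extendable* if there is a summable $w\colon\mathcal V\to[0,\infty]$ with the following property. Let $K^e$ be an $e$-dimensional polytope and let $\gamma\colon K^e\to\mathcal V$ be Lipschitz, with $w\circ\gamma$ summable on the skeleton $K^\ell$. Then $u\circ\gamma|_{K^\ell}$ is homotopic in VMO to the restriction of a continuous map $K^e\to\mathcal N$. When $e=\ell+1$, the map is called *$\ell$-extendable*.

They prove that $H^{s,p}(\mathbb B^m;\mathcal N)$ is the set of $\ell$-extendable maps [7, Theorem 1.10], and that it is enough to test almost every translate of every simplex. They reduce the test to Euclidean disks when differential forms recognise the null-homotopic maps $\mathbb S^\ell\to\mathcal N$, and leave the general case open [7, Sections 6.3 and 7.4].

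**Problem 2.** Is it enough, for every target, to test the boundaries of Euclidean disks parallel to the axes?

We say that $u$ is *inessential* on a sphere if its restriction is homotopic to a constant in VMO, and *essential* if the restriction is a VMO map without this property. For $I\subset\{1,\dots,m\}$ with $\#I=n$, let $D_I(a,r)$ be the closed $n$-disk of centre $a$ and radius $r$ parallel to $\mathbb R^I$. For $u$ defined on an open set $\Omega\subset\mathbb R^m$, put
$$E_I(u,r)=\{a: D_I(a,r)\subset\Omega\text{ and }u\text{ is essential on }\partial D_I(a,r)\},$$
$$\beta_I(u,r)=\frac{|E_I(u,r)|}{|\mathbb B^n|\,r^n},\qquad \mathbf M_I(u)=\limsup_{r\to0}\beta_I(u,r).$$

**Example 1.1.** Let $f\colon\mathbb S^\ell\to\mathcal N$ be smooth and not null-homotopic. The map $u(x)=f(x_I/|x_I|)$ belongs to $W^{s,p}(\mathbb B^m;\mathcal N)$ but not to $H^{s,p}(\mathbb B^m;\mathcal N)$. It is essential on the spheres that link the plane $\{x_I=0\}$. Hence $\mathbf M_I(u)=\mathcal H^{m-n}(\mathbb B^m\cap\{x_I=0\})$, while $|E_J(u,r)|=0$ for $J\ne I$.

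Our first result answers Problem 2. It even allows the test to fail on a set of spheres of positive measure.

**Theorem 1.2.** *For $u\in W^{s,p}(\mathbb B^m;\mathcal N)$, the following are equivalent:*

*(i) $u\in H^{s,p}(\mathbb B^m;\mathcal N)$;*

*(ii) for every $I$ and almost every $(a,r)$ with $D_I(a,r)\subset\mathbb B^m$, the map $u$ is inessential on $\partial D_I(a,r)$;*

*(iii) for every $I$, $|E_I(u,r)|=o(r^{\ell+1})$ as $r\to0$.*

By Example 1.1, whenever $\pi_\ell(\mathcal N)$ is nontrivial, $o$ cannot be replaced by $O$, and no direction $I$ can be omitted.

The quantities $\mathbf M_I(u)$ also have a meaning when they do not vanish. As in [7], let $R_i(\Omega;\mathcal N)$ be the class of maps that are smooth outside a closed subset $T$ of a finite union of $i$-planes parallel to the axes, and satisfy $|D^ju|\le C_j\operatorname{dist}(\cdot,T)^{-j}$ for all $j\geq 1$. We call $T$ the singular set. If $T$ is empty, and in particular if $i=-1$, we mean maps that are smooth up to the boundary.

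**Theorem 1.3.** *For every $u\in W^{s,p}(\mathbb B^m;\mathcal N)$,*
$$\inf\Bigl\{\liminf_{j\to\infty}\mathcal H^{m-\ell-1}(T_j\cap\mathbb B^m)\Bigr\}=\sum_I\mathbf M_I(u)=\sum_I\sup_{r>0}\beta_I(u,r).$$
*The infimum is over all sequences $u_j\in R_{m-\ell-1}(\mathbb B^m;\mathcal N)$, with singular sets $T_j$, that converge to $u$ in $W^{s,p}$.*

For example, when $m=\ell+1$, the map $u$ is a strong limit of $R_0$ maps with at most $k$ singular points if and only if $\mathbf M_I(u)<k+1$.

On other domains there are also global obstructions, discovered by Hang and Lin [17]. On a compact manifold, the class $R_i$ is defined with cleanly intersecting compact submanifolds in place of planes [7, Definitions 3.17 and 10.1].

**Theorem 1.4.** *Let $\mathcal V$ be a bounded Lipschitz open subset of $\mathbb R^m$ or a compact $m$-manifold without boundary, and let $u\in W^{s,p}(\mathcal V;\mathcal N)$.*

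*(a) For $\ell\le e\le m$, the map $u$ is a strong limit of maps in $R_{m-e-1}(\mathcal V;\mathcal N)$ if and only if it is $(\ell,e)$-extendable.*

*(b) The map $u$ is $\ell$-extendable if and only if condition (iii) of Theorem 1.2 holds in every chart of an atlas.*

For integer $s$, part (a) is the main theorem of [7], Theorem 10.4 there. The case $e=\ell$ is the density of the class $R$, known from [14].

The paper is organised as follows.

- **Section 2** compares $u$ with its mollifications outside a small family of balls.
- **Section 3** merges these balls into disjoint ones, as in the constructions of Jerrard [19] and Sandier [23]. The new point is that the final balls can avoid a prescribed set of balls of positive measure.
- **Section 4** shows that $\mathbf M_I(u)$ counts the singularities in the slices parallel to $\mathbb R^I$. This is a homotopical analogue of the Bourgain–Brezis–Mironescu formula [5].
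- **Section 5** gives a short approximation scheme valid at every order.
- **Section 6** proves the three theorems.

**Notational conventions.** Maps are Borel and defined everywhere. We fix $\iota>0$ and $\Pi\in C_c^\infty(\mathbb R^\nu;\mathbb R^\nu)$ equal to the nearest point projection where $\operatorname{dist}(\cdot,\mathcal N)\le2\iota$. We put $\sigma=\min\{s,1\}$ and $q=sp/\sigma$.

We use two standard facts about a uniformly bounded sequence that converges in $W^{s,p}$. It converges in $W^{\sigma,q}$, by the Gagliardo–Nirenberg inequality. Its composition with $\Pi$ converges in $W^{s,p}$ [10, 21].

## 2. Generic homotopy classes

A *test set* is a round $\ell$-sphere, or the $\ell$-skeleton of a finite union of cubes in a grid. This includes the boundary of an $n$-cube. We write $\sim$ for homotopy in VMO. For continuous maps it agrees with ordinary homotopy [11].

The following statement is contained in [7, Propositions 3.22, 3.25 and 4.10].

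**Proposition 2.1.** *Let $O$ be a Euclidean ball and let $f_j\to f$ in $W^{\sigma,q}(O;\mathbb R^\nu)$. After passing to a subsequence, there is a summable $w\colon O\to[0,\infty]$ such that $f_j|_X\to f|_X$ in VMO for every test set $X\subset O$ on which $w$ is summable. If these restrictions take values in $\mathcal N$ for large $j$, then $f_j\sim f$ on $X$ for large $j$.*

By Tonelli's theorem, $w$ is summable on almost every translate of a given test set that lies in $O$.

The set of essential spheres is Borel. Indeed, $(a,r)\mapsto u(a+r\,\cdot)$ is Borel with values in $L^1(\mathbb S^\ell)$. The essential maps form a closed subset of the separable space VMO, hence a Borel subset of $L^1$ by the Lusin–Souslin theorem.

Let $k>sp$. Take $\varphi\in C_c^\infty(\mathbb B^k)$ with integral $1$ and with vanishing moments of orders $1,\dots,\lfloor s\rfloor$. Put
$$u_t(x)=\int\varphi(\xi)u(x+t\xi)\,d\xi,\qquad \operatorname{osc}(x,t)=\frac1{|B_t|^2}\int_{B_t(x)}\int_{B_t(x)}|u(y)-u(y')|\,dy\,dy'.$$
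If $u$ takes values in $\mathcal N$ on $B_t(x)$, then
$$\operatorname{dist}(u_t(x),\mathcal N)+t|Du_t(x)|\le C\operatorname{osc}(x,t).\tag{2.1}$$
Fix $\delta_0>0$ with $C\delta_0<\iota$, and let
$$Z_\eta=\{x:\operatorname{osc}(x,t)>\delta_0\text{ for some }0<t\le\eta\}.$$

**Proposition 2.2.** *Let $u\in W^{\sigma,q}(\mathbb R^k;\mathbb R^\nu)$ be bounded and compactly supported, with values in $\mathcal N$ on an open set $\Omega$.*

*(i) The set $Z_\eta$ is covered by countably many open balls, centred in $Z_\eta$, with radii $t_i\le5\eta$ and $\sum_it_i^{k-sp}\le\varepsilon(\eta)$, where $\varepsilon(\eta)\to0$ as $\eta\to0$.*

*(ii) There is a summable $w$ such that $\Pi\circ u_\eta\sim u$ on every test set $X$ with $w|_X$ summable, $X+B_\eta\subset\Omega$ and $X\cap Z_\eta=\emptyset$.*

*Proof.* Let $G=|Du|^q$ if $\sigma=1$, and $G(y)=\int|u(y)-u(y')|^q|y-y'|^{-k-sp}\,dy'$ otherwise. Then $G$ is summable, and the Poincaré inequality gives
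$$\operatorname{osc}(x,t)^q\le Ct^{sp-k}\int_{B_t(x)}G .$$
Vitali's lemma provides disjoint balls $B_i$ of radii $r_i\le\eta$, with $r_i^{k-sp}\le C\int_{B_i}G$, whose fivefold enlargements cover $Z_\eta$. Their union has measure at most $C\eta^{sp}\int G$. Hence $\sum_i\int_{B_i}G\to0$, which proves (i).

For (ii), apply Proposition 2.1 to $\Pi\circ u_{1/j}\to\Pi\circ u$. By (2.1), the maps $\Pi\circ u_t|_X$ with $0<t\le\eta$ form a continuous family of maps into $\mathcal N$. ∎

## 3. Merging of balls

In this section, balls are open subsets of $\mathbb R^n$, and $B_r(a)$ is identified with the point $(a,r)$. A *family* is a countable indexed collection of balls with bounded union whose radii have a finite sum, called its *total radius*.

**Proposition 3.1.** *Let $A,h>0$, and let $\mathcal E\subset\mathbb R^n\times(0,\infty)$ be measurable with*
$$\iint_{\mathcal E\cap\{r<h\}}r^{-n-1/2}\,da\,dr\le Ah^{1/2}.\tag{3.1}$$
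*Let $\mathcal F_0$ be a family of total radius at most $Ah$, and let $K\subset\bigcup\mathcal F_0$ be compact. Then there is a family $\mathcal F$ of disjoint balls such that:*

*(i) $\bigcup\mathcal F\supset\bigcup\mathcal F_0$;*

*(ii) the total radius of $\mathcal F$ is at most $CAh$, where $C$ depends only on $n$;*

*(iii) every member of $\mathcal F$ that meets $K$ and belongs to $\mathcal E$ has radius at least $h$.*

Merging may take place at arbitrarily many scales, so we cannot afford to lose a constant factor at each one. We use the weighted barycentre of Goodman and Goodman [16], and select the balls to be merged by a maximisation modelled on Bang's proof of the plank theorem [1].

Encode $B_\rho(x)$ by the vector $y=(\rho x,\rho)$, and define
$$P(y)=\rho|x|^2+\rho^3/3,\qquad P(0)=0 .$$
A sum of balls has as radius the sum of the radii, and as centre the weighted barycentre of the centres. For two balls,
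$$P(y+y')-P(y)-P(y')=\frac{\rho\rho'}{\rho+\rho'}\bigl((\rho+\rho')^2-|x-x'|^2\bigr).\tag{3.2}$$
If this is nonpositive, the balls are disjoint. If it is nonnegative, then $y+y'$ contains both. Indeed, its centre is then at distance $\rho'|x-x'|/(\rho+\rho')\le\rho'$ from $x$, and similarly for $x'$.

For a family $(y_i)$ and a set $U$ of indices, write
$$y_U=\sum_{i\in U}y_i,\qquad J(U)=P(y_U)-\sum_{i\in U}P(y_i).$$
The quantities $y_U$, $P(y_U)$ and $J(U)$ are continuous in $U$ for the product topology, which is compact. Thus the maxima below are attained. The function $J$ is invariant under translations of $\mathbb R^n$ and homogeneous under dilations.

Call a family *reduced* if $J\le0$. By (3.2), the balls of a reduced family are disjoint.

**Lemma 3.2.** *Every family is covered by a reduced family with the same total radius.*

*Proof.* Choose successively $U_k$ maximising $J$ among the sets disjoint from $U_1,\dots,U_{k-1}$, and stop if the maximum is $0$. If the process does not stop, then $J(U_k)\to0$, because the radii are summable. In either case $J\le0$ on all sets of unused indices.

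For $i\in U_k$, the inequality $J(U_k)\ge J(U_k\setminus\{i\})$ and (3.2) show that $y_{U_k}$ contains $y_i$. Take the family made of the balls $y_{U_k}$ and the unused balls.

Consider a subfamily containing some merged balls, with indices $k_1<k_2<\cdots$. Let $U$ be the set of all original indices involved. The value of $J$ on this subfamily is
$$J(U)-\sum_jJ(U_{k_j})\le J(U)-J(U_{k_1})\le0 .$$
So the new family is reduced. ∎

The next lemma estimates the cost of moving one ball out of $\mathcal E$.

**Lemma 3.3.** *There is $C_0=C_0(n)$ with the following property. Let $B$ be a member of a reduced family, with radius in $[r,2r)$. Let*
$$\mu(B)=r^{-n-1}\bigl|\mathcal E\cap(B\times[r,2r))\bigr|,\qquad \lambda>C_0\,\mu(B)^{1/(n+1)}.$$
*Then one can replace $B$ and some other members by a single ball $B^*$ containing all of them, so that the family stays reduced, its total radius grows by at most $\lambda r$, and either $B^*\notin\mathcal E$ or $B^*$ has radius at least $2r$.*

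*Proof.* We may assume that $r=1$ and $B=B_\rho(0)$. Let $(y_i)$ be the other members. Call *candidates* the balls $B_{\rho+\tau}(\xi)$ with $|\xi|<\tau<\lambda$. They contain $B$ and form a set of measure $c\lambda^{n+1}$.

For each candidate $y$, choose $U$ maximising
$$P(y+y_U)-\sum_{i\in U}P(y_i),$$
and put $y^*=y+y_U$. We compare $U$ with three kinds of competitors.

- Comparison with $U\setminus\{i\}$ and (3.2) show that $y^*$ contains $y_i$ for $i\in U$.
- Comparison with $\emptyset$, together with $J(U)\le0$, gives $P(y^*)\ge P(y)+P(y_U)$. So $y^*$ contains $y$.
- Comparison with the supersets of $U$ shows that $y^*$ and the balls $y_i$, $i\notin U$, form a reduced family.

Suppose that, for every candidate, $y^*$ belongs to $\mathcal E$ and has radius less than $2$. Its centre then lies in $B$.

Take two candidates $y,\bar y$ and let $b=y-\bar y$. Use the maximiser for each as a competitor for the other, and add the two inequalities. This gives
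$$P(y^*)+P(\bar y^*)\ge P(y^*-b)+P(\bar y^*+b).$$
These four points lie in a fixed compact convex subset of $\{\rho\ge1\}$. On that set, the function $P(\xi,\rho)=|\xi|^2/\rho+\rho^3/3$ is smooth and has positive definite Hessian. Consequently
$$c|b|^2\le\bigl(\nabla P(y^*)-\nabla P(\bar y^*)\bigr)\cdot b\le C|y^*-\bar y^*|\,|b| .$$

So $y^*\mapsto y$ is well defined and Lipschitz. The coordinates $(x,\rho)$ and $(\rho x,\rho)$ are bi-Lipschitz equivalent in this region. The set of candidates is therefore a Lipschitz image of a subset of $\mathcal E\cap(B\times[1,2))$. Hence $\lambda^{n+1}\le C\mu(B)$, which is a contradiction if $C_0$ is large. ∎

*Proof of Proposition 3.1.* Start from the reduced family given by Lemma 3.2. Call a ball *pending* if it meets $K$ and belongs to $\mathcal E$. The balls are open and disjoint and cover $K$, so only finitely many meet $K$. Choose $k_0\ge1$ such that all pending balls have radius at least $2^{-k_0}h$.

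We perform one stage for each $k=k_0,\dots,1$, with $r=2^{-k}h$. At its start, all pending balls have radius at least $r$. List those with radius less than $2r$. Apply Lemma 3.3 to each of them in turn, unless it has already been absorbed, with
$$\lambda=C_0\,\mu(B)^\alpha+\frac1{2k_0},\qquad\alpha=\frac1{n+1}.$$
At the end of the stage, all pending balls have radius at least $2r$. The final family satisfies (i) and (iii).

Let $R<\infty$ be its total radius. The list at stage $k$ has at most $R/r$ balls. They are disjoint, so (3.1) gives $\sum\mu(B)\le CA(h/r)^{1/2}$. By Hölder's inequality, this stage increases the total radius by at most
$$Cr\Bigl(\frac Rr\Bigr)^{1-\alpha}\Bigl(A\Bigl(\frac hr\Bigr)^{1/2}\Bigr)^{\alpha}+\frac R{2k_0}=CR^{1-\alpha}(Ah)^\alpha2^{-k\alpha/2}+\frac R{2k_0}.$$
Summing over $k$, we get $R\le Ah+CR^{1-\alpha}(Ah)^\alpha+R/2$, and (ii) follows. ∎

## 4. Counting singularities

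We first work in dimension $n=\ell+1$, where singularities are expected to be points. We never add homotopy classes, so the action of $\pi_1(\mathcal N)$ plays no role.

**Definition 4.1.** Let $\Omega\subset\mathbb R^n$ be open and let $u\in W^{\sigma,q}_{\rm loc}(\Omega;\mathcal N)$. A finite set $\Sigma\subset\Omega$ is the *topological singular set* of $u$ if, for every closed ball or cube $D$ and almost every $a$ with $D+a\subset\Omega$:

- $u$ is inessential on $\partial D+a$ when $D+a$ contains no point of $\Sigma$;
- $u$ is essential on $\partial D+a$ when $D+a$ contains exactly one point of $\Sigma$.

Such a set is unique, as one sees by using small balls. We put $\mathfrak n(u)=\#\Sigma$ if it exists, and $\mathfrak n(u)=\infty$ otherwise.

For $\beta\ge0$, write $\langle\beta\rangle_h=\frac1{2\sqrt h}\int_0^h\beta(r)\,r^{-1/2}\,dr$, which is an average over $(0,h)$. The goal of this section is the following formula.

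**Proposition 4.2.** *Let $\Omega\subset\mathbb R^m$ be open and let $u\in W^{s,p}_{\rm loc}(\Omega;\mathcal N)$. Let $u^y$, for $y\in\mathbb R^{m-n}$, denote the slices of $u$ parallel to $\mathbb R^I$. Then*
$$\mathbf M_I(u)=\sup_{r>0}\beta_I(u,r)=\lim_{h\to0}\langle\beta_I(u,\cdot)\rangle_h=\int_{\mathbb R^{m-n}}\mathfrak n(u^y)\,dy .$$

When $m=n$, the integral is $\mathfrak n(u)$ and we omit the index $I$.

**Lemma 4.3.** *In the setting of Definition 4.1, if $\liminf_{h\to0}\langle\beta(u,\cdot)\rangle_h<\infty$, then $\mathfrak n(u)<\infty$.*

*Proof.* Let $\mathcal E$ be the set of balls with closure in $\Omega$ on whose boundary $u$ is essential. By assumption, (3.1) holds with a fixed $A$ along a sequence $h_j$ with $\sum_jh_j<\infty$.

Fix open sets $\omega\Subset\omega'\Subset\Omega$, and cut $u$ off outside a neighbourhood of $\overline{\omega'}$. Add to $\mathcal E$ the null set of balls on whose boundary the function $w$ of Proposition 2.2 is not summable.

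Since $n-sp\le1$, there are $\eta_j\to0$ such that $Z_{\eta_j}$ is covered by a family of total radius at most $Ah_j$. For large $j$, by (2.1), the compact set
$$K_j=\{x\in\overline{\omega'}:\operatorname{dist}(u_{\eta_j}(x),\mathcal N)\ge\iota\}$$
is contained in $Z_{\eta_j}$. Let $\mathcal F_j$ be the family given by Proposition 3.1. Its balls are open and disjoint, so their boundaries avoid $\bigcup\mathcal F_j\supset Z_{\eta_j}$.

Consider the finitely many members of $\mathcal F_j$ that meet both $K_j$ and $\omega$. For large $j$, their closures lie in $\omega'$. If such a ball is not in $\mathcal E$, then $\Pi\circ u_{\eta_j}$ is null-homotopic on its boundary, by Proposition 2.2(ii). We replace this map inside the ball by a continuous extension with values in $\mathcal N$.

The remaining balls have radii between $h_j$ and $CAh_j$, and there are at most $CA$ of them. Let $G_j$ be their union. We have obtained a continuous map
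$$v_j\colon\omega\setminus G_j\to\mathcal N,\qquad v_j=\Pi\circ u_{\eta_j}\ \text{ outside }\textstyle\bigcup\mathcal F_j .$$
After passing to a subsequence, there is a set $\Sigma_0$ of at most $CA$ points such that every neighbourhood of $\Sigma_0$ contains $G_j$ for large $j$.

Call a closed ball or cube $D\subset\omega$ *regular* if $\partial D\cap\Sigma_0=\emptyset$ and $u\sim v_j$ on $\partial D$ for all large $j$. For a fixed $D$, the set of $a$ such that $\partial D+a$ meets $\bigcup\mathcal F_j$ has measure at most $C_DAh_j$. By the Borel–Cantelli lemma and Proposition 2.2(ii), almost every translate of $D$ in $\omega$ is regular.

Let $x\in\Sigma_0\cap\omega$. The boundaries of two small regular balls containing $x$ are homotopic in a compact subset of $\omega\setminus\Sigma_0$, on which $v_j$ is continuous for large $j$. So $u$ is essential on all these boundaries or on none. Let $\Sigma_\omega$ be the set of points $x$ of the first kind.

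Now let $D$ be regular. Surround the points of $\Sigma_0\cap D$ by disjoint small regular balls in the interior of $D$. For large $j$, the map $v_j$ is continuous on the rest of $D$. It extends continuously over those small balls that contain no point of $\Sigma_\omega$.

If $D\cap\Sigma_\omega=\emptyset$, it follows that $u$ is inessential on $\partial D$. If $D\cap\Sigma_\omega$ is one point, then $\partial D$ deforms to the boundary of the one remaining ball, and $u$ is essential on $\partial D$.

Thus $\Sigma_\omega$ is the topological singular set of $u|_\omega$. By uniqueness, these sets are compatible as $\omega$ exhausts $\Omega$. Each has at most $CA$ points, so their union is the topological singular set of $u$. ∎

*Proof of Proposition 4.2.* Almost every slice $u^y$ belongs to $W^{\sigma,q}_{\rm loc}$, and $\beta_I(u,r)=\int\beta(u^y,r)\,dy$.

If $\mathfrak n(u^y)<\infty$, then Definition 4.1 gives $\beta(u^y,r)\le\mathfrak n(u^y)$ for all $r$, with equality for small $r$. If $\mathfrak n(u^y)=\infty$, then $\langle\beta(u^y,\cdot)\rangle_h\to\infty$ by Lemma 4.3. In both cases $\langle\beta(u^y,\cdot)\rangle_h\to\mathfrak n(u^y)$, so $\mathfrak n(u^y)$ is measurable in $y$. By Fatou's lemma,
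$$\int\mathfrak n(u^y)\,dy\le\liminf_{h\to0}\langle\beta_I\rangle_h\le\limsup_{h\to0}\langle\beta_I\rangle_h\le\mathbf M_I(u)\le\sup_{r>0}\beta_I(u,r)\le\int\mathfrak n(u^y)\,dy .\qquad∎$$

We can now pass from spheres to cubes. Definition 4.1 in each slice and Proposition 4.2 give, for every $\eta>0$,
$$\bigl|\{a:\ a+[-\eta,\eta]^I\subset\Omega\text{ and }u\text{ is essential on its boundary}\}\bigr|\le(2\eta)^n\,\mathbf M_I(u).\tag{4.1}$$

## 5. Strong approximation at every order

This section uses Bethuel's good and bad cubes [3], generic grids as in [17], and the averaging over translations behind the opening of Brezis and Li [8]. It also uses variants of the adaptive smoothing, thickening and shrinking of [6, 14].

Let $\omega\Subset\Omega\subset\mathbb R^m$ be open sets, with $\omega$ Lipschitz. For small $\eta>0$ and $z\in[0,2\eta)^m$, consider the grid of cubes $c+[-\eta,\eta]^m$ with $c\in z+2\eta\mathbb Z^m$. Probabilities and expectations refer to a uniformly distributed $z$.

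Let $S$ be the union of the cubes that meet $\overline\omega$, and let $S^j$ be its $j$-skeleton. For $x$ in the cube of centre $c$ and $j<m$, let $d_j(x)$ be the $(j+1)$-th smallest of the numbers $|x_i-c_i|$. This is the distance, in the maximum norm, to the dual skeleton $\{d_j=0\}$, which has dimension $m-j-1$. We put
$$d_m=\eta,\qquad d=d_\ell,\qquad T=\{d=0\}.$$
Since $sp<n$, the function $d^{-sp}$ is summable on each cube. The *dual cube* of an $n$-face $a+[-\eta,\eta]^I$ is $a+[-\eta,\eta]^{I^c}$, which is contained in $T$.

**Proposition 5.1.** *Let $u\in W^{s,p}(\Omega;\mathcal N)$ and $\delta>0$. For all small $\eta$, with probability at least $1-\delta$ there is a smooth map $v\colon S\setminus T\to\mathcal N$ such that*
$$\|v-u\|_{W^{s,p}(\omega)}\le\delta,\qquad v\sim u\ \text{on }S^\ell,\qquad \sup d^j|D^jv|<\infty\ \text{ for all }j .$$

**Proposition 5.2.** *Let $v$ be such a map, and let $T'$ be one of the following sets:*

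*(a) $\{d_e=0\}$, where $\ell\le e\le m$ and $v|_{S^\ell}$ has a continuous extension $S^e\to\mathcal N$;*

*(b) the union of $\{d_n=0\}$ and the dual cubes of the $n$-faces of $S$ on whose boundary $v$ is essential.*

*Then $v|_\omega$ is a limit in $W^{s,p}(\omega;\mathcal N)$ of maps of class $R$ with singular set $T'$.*

### 5.1. Two linear estimates

Let $\rho\colon\mathbb R^m\to[0,1]$ be $1$-Lipschitz and positive almost everywhere. Whitney's construction gives a partition of unity $(\psi_i)$ on $\{\rho>0\}$ with $|D^j\psi_i|\le C_j\rho^{-j}$. Each $\psi_i$ is supported in a ball $B_i=B_{\rho(x_i)/8}(x_i)$, and these balls have bounded overlap.

**Lemma 5.3.** *For every $F\in W^{s,p}_{\rm loc}(\{\rho>0\})$,*
$$\|F\|^p_{W^{s,p}(\mathbb R^m)}\le C\int_{\mathbb R^m}\|F(x+\rho(x)\,\cdot)\|^p_{W^{s,p}(B_{1/2})}\,\frac{dx}{\rho(x)^{sp}} .$$
*In particular, if $|D^jF|\le M\rho^{-j}$ for $0\le j\le\lceil s\rceil$, then the left side is at most $CM^p\int\rho^{-sp}$, the integral being over those $x$ for which $B_{\rho(x)/2}(x)$ meets the support of $F$.*

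*Proof.* For $x\in B_i$ we have $B_i\subset B_{2\rho(x)/7}(x)$. Since $\rho\le1$, scaling gives
$$\|\psi_iF\|^p_{W^{s,p}(\mathbb R^m)}\le C\rho(x)^{m-sp}\|F(x+\rho(x)\,\cdot)\|^p_{W^{s,p}(B_{1/2})} .$$
Average over $x\in B_i$ and sum over $i$.

At each point, and at each pair of points in the Gagliardo seminorm, only a bounded number of the functions $\psi_iF$ contribute. Hence $\|\sum\psi_iF\|^p\le C\sum\|\psi_iF\|^p$ for all finite sums. If the integral in the statement is finite, the series converges in $W^{s,p}(\mathbb R^m)$, and its sum is $F$ almost everywhere. ∎

**Lemma 5.4.** *Let $\Psi\colon B_{1/2}\subset\mathbb R^k\to B_R(y)\subset\mathbb R^m$ be smooth, with $|D^j\Psi|\le R$ for $1\le j\le\lceil s\rceil$. Then, for every $g\in W^{s,p}(\mathbb R^m)$,*
$$\int_{B_R}\|g(\Psi+z)\|^p_{W^{s,p}(B_{1/2})}\,dz\le C_R\|g\|^p_{W^{s,p}(B_{3R}(y))}.$$

*Proof.* By cut-off and density, it suffices to bound the left side by $C\|g\|^p_{W^{s,p}(\mathbb R^m)}$ for $g\in C_c^\infty$. Each derivative of $g(\Psi+z)$ of order at most $\lfloor s\rfloor$ is a sum of terms $b\,G(\Psi+z)$. Here $G$ is a derivative of $g$ of order at most $\lfloor s\rfloor$, and $b$ is bounded. Tonelli's theorem controls the $L^p$ norms.

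If $\alpha=s-\lfloor s\rfloor>0$, then $b$ is also Lipschitz. Let $\varpi(t)=\sup_{|\xi|\le t}\|G(\cdot+\xi)-G\|_{L^p}$. Then
$$\int|G(\Psi(x)+z)-G(\Psi(x')+z)|^p\,dz\le\varpi(R|x-x'|)^p .$$
We conclude by the classical inequality $\int_0^\infty\varpi(t)^pt^{-1-\alpha p}\,dt\le C\|G\|^p_{W^{\alpha,p}}$. ∎

### 5.2. Proof of Proposition 5.1

After a cut-off, $u\in(W^{s,p}\cap L^\infty)(\mathbb R^m)$ has compact support and takes values in $\mathcal N$ near $\overline\omega$. We have
$$\|u-u_\eta\|_{W^{s,p}}+\eta^{-s}\|u-u_\eta\|_{L^p}\to0 .\tag{5.1}$$
Indeed, by Taylor's formula and the moment conditions, the second term is at most $C\|u\|_{W^{s,p}}$, and it tends to zero for test functions.

**Part 1: good and bad cubes.** Let $\Lambda=3\sqrt m$. A cube of $S$ is *bad* if its $\ell$-skeleton meets $Z_{\Lambda\eta}$, and *good* otherwise.

If $x$ belongs to a good cube with a vertex $y$, then $\operatorname{osc}(x,\eta)\le C\operatorname{osc}(y,\Lambda\eta)\le C\delta_0$. We take $\delta_0$ small enough that, by (2.1), $u_\eta$ varies by at most $\iota$ on each good cube.

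Consider a ball of radius $t\le5\Lambda\eta$. The expected number of cubes whose $\ell$-skeleton meets it is at most $C(t/\eta)^{m-\ell}\le C(t/\eta)^{m-sp}$. By Proposition 2.2(i), the set $\mathcal B_0$ of bad cubes satisfies
$$\mathbb E\,\#\mathcal B_0=o(\eta^{sp-m}).\tag{5.2}$$

The same estimate lets us choose $\tau\in(0,1)$, depending on $\eta$, such that $S^\ell\cap Z_{\tau\eta}=\emptyset$ with probability at least $1-\delta/2$. Call such $z$ *admissible*. By Proposition 2.2(ii), after discarding a null set, $\Pi\circ u_{\tau\eta}\sim u$ on $S^\ell$ for admissible $z$.

**Part 2: construction.** Dilate the domain by $1/\eta$, keeping the same notation, so that the cubes have side $2$. Put $f=u_1$ and $g=u-f$. The derivatives of $f$ are bounded independently of $\eta$. On $\mathbb R^m$, the $W^{s,p}$ norm is controlled by the $L^p$ norm and the top seminorm. So (5.1) becomes
$$\|g\|^p_{W^{s,p}(\mathbb R^m)}=o(\eta^{sp-m}).\tag{5.3}$$

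Take a regularised distance $\tilde d$ with $c_0d\le\tilde d\le d$ and $|D^j\tilde d|\le C_jd^{1-j}$. Take a smooth $\psi\colon\mathbb R\to[-1,1]$ with $\psi(t)=\pm1$ for $\pm t\ge1/2$. On the cube of centre $c$, define
$$\zeta(x)_i=c_i+\psi\Bigl(\frac{x_i-c_i}{\tilde d(x)}\Bigr).$$
We make this construction for $z=0$ and translate it with the grid. The formulas agree near common faces. Thus $\zeta$ is smooth on $\mathbb R^m\setminus T$, with $|D^j\zeta|\le C_jd^{-j}$ for $j\ge1$. It preserves each closed face. It takes values in the $\ell$-skeleton, because at least $m-\ell$ coordinates satisfy $|x_i-c_i|\ge d(x)$.

Let $(\phi_Q)$ be a smooth partition of unity made of translates of one function, with $\phi_Q$ supported in the cube of side $3$ concentric with $Q$. Let $\mathcal B_{k+1}$ be the set of grid cubes that meet a cube of $\mathcal B_k$. Define
$$t=1-(1-\tau)\sum_{Q\in\mathcal B_1}\phi_Q,\qquad\chi=\sum_{Q\in\mathcal B_3}\phi_Q,$$
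$$U(x)=u_{t(x)}(\zeta(x)),\qquad F=f+\chi(U-f),\qquad v=\Pi\circ F .$$
Since $t\ge\tau$, the map $v$ is smooth outside $T$, and $d^j|D^jv|$ is bounded for each $j$.

Let $z$ be admissible. We have $t=\tau$ on bad cubes and $t\le1$ on good cubes. By (2.1), the point $u_{t'}(\zeta(x))$ is within $\iota$ of $\mathcal N$ for $x\in S\setminus T$ and $0<t'\le t(x)$. Where $\chi<1$, the cube is good and $t=1$, so $|U-f|=|f\circ\zeta-f|\le\iota$. Hence $|F-U|\le\iota$ on $S\setminus T$.

It follows that $v$ takes values in $\mathcal N$ on $S\setminus T$. On $S^\ell$ we have
$$v\sim\Pi\circ U\sim\Pi\circ u_\tau\circ\zeta\sim\Pi\circ u_\tau\sim u .$$
The first three homotopies interpolate linearly from $F$ to $U$, from $t$ to $\tau$, and from $\zeta$ to the identity.

**Part 3: estimates.** Write $F-f=F_1+F_2$, where
$$F_1=\chi\int\varphi(\xi)\bigl(f(\zeta+t\xi)-f\bigr)\,d\xi,\qquad F_2=\chi\int\varphi(\xi)\,g(\zeta+t\xi)\,d\xi .$$
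The constants below do not depend on $\eta$ or $\tau$. Since $|D^jF_1|\le C_jd^{-j}$, Lemma 5.3 with $\rho=d$ gives $\|F_1\|^p_{W^{s,p}}\le C\,\#\mathcal B_0$.

For $F_2$, let $\rho$ and $\zeta_0$ denote $d$ and $\zeta$ for the grid $z=0$. Fix $y$ with $\rho(y)>0$. On $B_{\rho(y)/2}(y)$, the pair $(\chi,t)(z+\cdot)$ depends only on which of boundedly many cubes are bad. It therefore belongs to a list of pairs $(\chi',t')$ that has bounded length and is independent of $z$.

For each pair in the list and each $|\xi|\le1$, the map
$$\Psi(x)=(\zeta_0+t'\xi)(y+\rho(y)x)$$
satisfies the assumptions of Lemma 5.4, with a uniform $R\ge2\sqrt m$. We integrate in $\xi$ and sum over the list. This gives
$$\mathbb E\,\|F_2(z+y+\rho(y)\,\cdot)\|^p_{W^{s,p}(B_{1/2})}\le C\|g\|^p_{W^{s,p}(B_{3R}(y))}.$$
Multiply by $\rho(y)^{-sp}$ and integrate cube by cube. Lemma 5.3 yields $\mathbb E\|F_2\|^p_{W^{s,p}}\le C\|g\|^p_{W^{s,p}(\mathbb R^m)}$.

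Returning to the original scale multiplies the $p$-th power of the norm by at most $C\eta^{m-sp}$. By (5.1)–(5.3), $\mathbb E\|F-u\|^p_{W^{s,p}}\to0$. The maps $F$ are uniformly bounded. Markov's inequality and the continuity of composition with $\Pi$ complete the proof. ∎

### 5.3. Proof of Proposition 5.2

The grid is now fixed, so we may assume that $\eta=1$.

In case (a), let $\bar v\colon S^e\to\mathcal N$ extend $v|_{S^\ell}$. We can take it Lipschitz, by approximation and projection. In case (b), put $e=n$. Let $\bar v$ be a Lipschitz extension of $v|_{S^\ell}$ on the $n$-faces where one exists, and let $\bar v=v$ on the other $n$-faces.

Let $d'$ be the minimum of $1$ and the distance to $T'$ in the maximum norm. Then $d\le d'\le d_e$.

For $0<a\le1$, define on the cube of centre $c$
$$(\kappa_ax)_i=c_i+\max\{-1,\min\{1,(x_i-c_i)/a\}\}.$$
This map is continuous across faces, and $\kappa_ax\in S^j$ when $a\le d_j(x)$.

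Let $\varepsilon>0$ be small, and put $L=\log(1+1/\varepsilon)$. On $\{\varepsilon\le d\le2\varepsilon\}$, define $\lambda$ by
$$\varepsilon+\lambda=\varepsilon\exp\bigl(L(2-d/\varepsilon)\bigr).$$
Thus $\lambda=0$ where $d=2\varepsilon$, and $\lambda=1$ where $d=\varepsilon$. With $a=\min\{\varepsilon,d_e\}$, set
$$V(x)=\begin{cases}v(x)&\text{if }d(x)\ge2\varepsilon,\\ v\bigl((1-\lambda)x+\lambda\kappa_\varepsilon x\bigr)&\text{if }\varepsilon\le d(x)\le2\varepsilon,\\ \bar v(\kappa_{a(x)}x)&\text{if }d(x)\le\varepsilon .\end{cases}$$
The definitions agree where $d=\varepsilon$, because there $a=\varepsilon$ and $\kappa_\varepsilon x\in S^\ell$. We claim that $V$ is locally Lipschitz on $S\setminus T'$, with
$$|DV|\le\frac{CL}{\min\{\varepsilon,d'\}}.\tag{5.4}$$

This is clear in the first region. In the second region, $|D\lambda|\le L(\varepsilon+\lambda)/\varepsilon$. So the map $H(x)=(1-\lambda)x+\lambda\kappa_\varepsilon x$ satisfies
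$$|DH|\le CL(\varepsilon+\lambda)/\varepsilon,\qquad d\circ H\ge(1-\lambda)\varepsilon+\lambda\ge(\varepsilon+\lambda)/2 .$$
Since $|Dv|\le C/d$, we get $|DV|\le CL/\varepsilon$.

In the third region, the map $x\mapsto\kappa_{a(x)}x$ has derivative at most $C/a$. This suffices unless we are in case (b) and $\kappa_ax$ lies in a face with essential boundary, parallel to some $\mathbb R^I$. Replacing $x_i$ by $c_i$ for $i\in I$ then moves $x$ into the dual cube of that face. Hence
$$d(\kappa_ax)=\min\Bigl\{1,\max_{i\in I}|x_i-c_i|/a\Bigr\}\ge\min\{1,d'(x)/a\},$$
and (5.4) follows again.

It remains to smooth $V$. Let $\rho=c_1\min\{\varepsilon,d'\}/L$. Using the partition of Section 5.1, put $V'=\sum_i\psi_iV(x_i)$. For small $\varepsilon$, this map is defined outside $T'$ in a fixed neighbourhood of $\overline\omega$. It satisfies $|D^jV'|\le C_j\rho^{-j}$. By (5.4), $|V'-V|\le\iota$ if the constant $c_1$ is small.

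Take a cut-off $\chi_\varepsilon$ equal to $1$ on $\{d\le2\varepsilon\}$ and supported in $\{d<3\varepsilon\}$, with $|D^j\chi_\varepsilon|\le C_j\varepsilon^{-j}$. Then
$$v_\varepsilon=\Pi\circ\bigl(v+\chi_\varepsilon(V'-v)\bigr)$$
takes values in $\mathcal N$ and is of class $R$ with singular set $T'$.

After multiplying by a fixed cut-off, apply Lemma 5.3 to $\chi_\varepsilon v$ with scale $d$, and to $\chi_\varepsilon V'$ with scale $\rho$. On $\{d<6\varepsilon\}$ we have $\rho\ge c_1d/(6L)$. Therefore
$$\|\chi_\varepsilon(V'-v)\|^p_{W^{s,p}(\omega)}\le CL^{sp}\int_{S\cap\{d<6\varepsilon\}}d^{-sp}\le CL^{sp}\varepsilon^{n-sp}\to0 .$$
Hence $v_\varepsilon\to v$ in $W^{s,p}(\omega)$. ∎

## 6. Density on open sets and on manifolds

On the ball, $u(R\,\cdot)\to u$ in $W^{s,p}(\mathbb B^m)$ as $R\uparrow1$. It is therefore enough to construct approximations on $\omega=B_R$ with $R<1$, and then to dilate them.

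Let $Y(z)$ be the total $\mathcal H^{m-n}$ measure of the dual cubes of the $n$-faces of $S$ on whose boundary $u$ is essential. Each dual cube has measure $(2\eta)^{m-n}$. The centres of the faces parallel to $\mathbb R^I$ lie in a uniformly distributed translate of $2\eta\mathbb Z^m$. So (4.1) gives
$$\mathbb E\,Y\le\sum_I\mathbf M_I(u).\tag{6.1}$$

*Proof of Theorem 1.2.* Smooth maps are inessential on the boundary of every disk. Thus (i) implies (ii), by Proposition 2.1. Proposition 4.2 shows that (ii) implies (iii).

Assume (iii). By (6.1), $Y=0$ almost surely. Proposition 5.1 then gives a map $v$, arbitrarily close to $u$ on $B_R$, such that $v|_{S^\ell}$ extends continuously to $S^{\ell+1}$.

The set $S$ is star-shaped with respect to $0$. So the inclusion of $S^\ell$ is null-homotopic in $S$, and by cellular approximation also in $S^{\ell+1}$. Hence $v|_{S^\ell}$ is null-homotopic and extends to $S^m$. Proposition 5.2(a) with $e=m$ gives (i). ∎

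*Proof of Theorem 1.3.* The second equality is contained in Proposition 4.2. Let $M=\sum_I\mathbf M_I(u)$.

For the upper bound we may assume that $M<\infty$. Let $\varepsilon>0$. By (6.1), $Y\le M+\varepsilon$ with probability at least $\varepsilon/(M+\varepsilon)$. Apply Proposition 5.1 with $\delta$ smaller than this number, and then Proposition 5.2(b). The set $\{d_n=0\}$ is $\mathcal H^{m-n}$-null. We thus obtain approximations of $u$ on $B_R$ whose singular sets have measure at most $M+\varepsilon$. Dilation multiplies this measure by $R^{n-m}$. Now let $\varepsilon\to0$ and $R\to1$.

For the lower bound, let $u_j\to u$ have singular sets $T_j$. Pass to a subsequence that realises the lower limit and satisfies Proposition 2.1. Let $T_j^I$ be the part of $T_j\cap\mathbb B^m$ that lies in those of its finitely many planes which are orthogonal to $\mathbb R^I$. The disk $D_I(a,r)$ meets the other planes only for a null set of $a$.

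For almost every $a\in E_I(u,r)$ and all large $j$, the map $u_j$ is essential on $\partial D_I(a,r)$. This disk must then meet $T_j^I$. By Fatou's lemma,
$$|E_I(u,r)|\le|\mathbb B^n|\,r^n\liminf_{j\to\infty}\mathcal H^{m-n}(T_j^I).$$
The sets $T_j^I$ overlap only in $\mathcal H^{m-n}$-null sets. Divide by $|\mathbb B^n|r^n$, take the supremum over $r$, and sum over $I$. ∎

*Proof of Theorem 1.4.* (a) Maps in $R_{m-e-1}$ are $(\ell,e)$-extendable, and this property passes to strong limits in $W^{\sigma,q}$ [7, Example 8.12, Propositions 3.22 and 8.3]. This proves necessity.

For sufficiency, suppose first that $u$ is $(\ell,e)$-extendable on an open set $\Omega\Supset\omega$. Triangulate $S^e$, apply the definition to the inclusion map, and restrict the homotopy to $S^\ell$. For almost every $z$, we find that $u|_{S^\ell}$ is homotopic to the restriction of a continuous map on $S^e$. By the homotopy extension property, the map $v$ of Proposition 5.1 satisfies Proposition 5.2(a). Thus $u|_\omega$ has the required approximation.

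We pass to $\mathcal V$ by the two reductions of [7, Sections 10.7–10.9].

If $\mathcal V$ is a Lipschitz open set, there are diffeomorphisms $\Phi_j$ of $\mathbb R^m$ that converge to the identity with all derivatives and satisfy $\Phi_j(\overline{\mathcal V})\subset\mathcal V$ [14, Lemma 6.2]. Each $u\circ\Phi_j$ is $(\ell,e)$-extendable on a neighbourhood of $\overline{\mathcal V}$, and $u\circ\Phi_j\to u$. The case already treated applies.

If $\mathcal V\subset\mathbb R^\varkappa$ is a compact manifold, let $\widetilde\Pi$ be the projection from a tubular neighbourhood. The map $\tilde u=u\circ\widetilde\Pi$ belongs to $W^{s,p}$ and is $(\ell,e)$-extendable, with summable function $w\circ\widetilde\Pi$. On a smaller neighbourhood it is therefore a limit of maps $u_j\in R_{\varkappa-e-1}$.

Apply Lemma 5.4 in charts. Along a subsequence, $u_j(\cdot+\xi)\to\tilde u(\cdot+\xi)$ in $W^{s,p}(\mathcal V)$ for almost every small $\xi$. For almost every $\xi$, the restrictions $u_j(\cdot+\xi)|_{\mathcal V}$ also belong to $R_{m-e-1}(\mathcal V;\mathcal N)$ [7, Proposition 10.33]. Composing with the inverse of the diffeomorphism $x\mapsto\widetilde\Pi(x+\xi)$ of $\mathcal V$ completes the proof of (a).

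(b) If $u$ is $\ell$-extendable, then in any chart it is inessential on the boundary of almost every translate of a disk, by the definition and Tonelli's theorem.

Conversely, assume (iii) in each chart. By Theorem 1.2 and part (a), $u$ is $\ell$-extendable on every small coordinate ball. A map that is $\ell$-extendable on each set of an open covering is $\ell$-extendable [7, Lemma 6.10]. ∎

**Remark 6.1.** The proof uses all small radii. We do not know whether, for every target, it suffices that $|E_I(u,r_j)|=0$ for all $I$ along a single sequence $r_j\to0$.
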